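\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\wt}{\widetilde}

\title{Complete Systems of Integral Solutions\\
for the Linearized Painlev\'e Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every solution of a linearized Painlev\'e equation is a contour
integral of squared solutions of the Lax pair with an explicit rational
kernel. The Wronskian of two such integrals is given by the intersection
number of their contours. The result covers all six Painlev\'e equations and
the Garnier system, and allows resonant exponents and reducible monodromy.
Only the cases of $P_{III}$ and $P_V$ that are solvable by quadratures are
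left out. For $P_{IV}$, Kiselev recently constructed two integral solutions
whose generic independence rested on a numerical test. We show that their
Wronskian is $\frac{\pi i}{2}e^{4\pi i\theta_\infty}(s_1s_2-s_3s_4)$, where
$s_k$ are the Stokes multipliers, and that it never vanishes identically.
We give an explicit fundamental pair along every $P_{IV}$ solution.
Rapid-decay cycles suffice unless the monodromy at the origin is scalar and
some Stokes multiplier is nonzero. In that case a contour ending at the
origin is necessary.
\end{abstract}

\noindent\textbf{Keywords:} Painlev\'e equations; linearized equation;
squared eigenfunctions; rapid-decay cycles; intersection numbers;
Stokes multipliers.

\section{Introduction}

Perturbation theory for a Painlev\'e transcendent requires two independent
solutions of its variational equation and their Wronskian. The isomonodromic
method suggests where to find them, since variations of the monodromy data
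are integrals of squared solutions of the Lax pair.

Kiselev obtained contour formulas of this kind for $P_{II}$ \cite{K24} and
for $P_{IV}$ \cite{K26}. Let $q(x)$ solve
\begin{equation}
 q_{xx}=\frac{q_x^2}{2q}+\frac32q^3+4xq^2+2(x^2-\alpha)q+\frac\beta q,
 \label{P4}
\end{equation}
where $\alpha=2\theta_\infty-1$ and $\beta=-8\theta_0^2$. Put $p=q_x/(4q)$
and $h=2p-x-q/2$. The substitution $\delta q=\sqrt q\,y$ brings the
variational equation to the form
\begin{equation}
 y_{xx}=\Bigl(x^2-\alpha+6xq+\frac{15}4q^2-\frac{3\beta}{2q^2}\Bigr)y.
 \label{LP4}
\end{equation}
It is shown in \cite{K26} that (\ref{LP4}) is solved by
\begin{equation}
 y_\Gamma=\int_\Gamma Q_{IV}\,d\lambda,\qquad
 Q_{IV}=\frac{\sqrt q}{2\lambda}\bigl((h-\lambda)z_1^2-z_1z_2\bigr),
 \label{QIV}
\end{equation}
where $(z_1,z_2)^T$ solves the Jimbo--Miwa pair \cite{JM} and $\Gamma$ is a
rapid-decay cycle. Two cycles $\Gamma_A,\Gamma_B$ are proposed there. Their
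periods $y_A,y_B$ are generically independent on condition that their
Wronskian is nonzero at one point, and this condition is supported by
quadrature for one set of data. The subsequent paper \cite{K26b} also checks
independence numerically. A different approach, by differential Galois theory
along algebraic solutions, is taken in \cite{APT}.

Our method combines several classical ideas. The description of variations
of monodromy by a third-order operator, and its use to prove local
injectivity of the monodromy map, come from the theory of projective
structures \cite{Hejhal,Hubbard}. The marking of singular points by recessive
solutions is used in \cite{AB}. Rapid-decay homology was introduced in
\cite{BE}, and bilinear relations between periods and intersection numbers
appear in \cite{Goldman,CM}. The symplectic property of the monodromy map is
known in many settings \cite{FN,Iwasaki,Boalch,BT}. The closest to ours is
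Iwasaki's treatment of Fuchsian equations with apparent singularities
\cite{Iwasaki}. We do not claim this property, or the Poisson brackets of
Stokes multipliers, as new. Our subject is the integral solutions themselves.
We treat them along every background solution, including those over singular
points of the monodromy manifold (see \cite{PT} for $P_{IV}$), where the
monodromy data are not local coordinates.

\paragraph{Problem statement.}
We ask whether the contour integrals exhaust the solutions of the linearized
equation, what their Wronskians are, and whether such formulas exist for the
other Painlev\'e equations.

\paragraph{Main result.}
Each Painlev\'e equation for a function $u(x)$ is associated in Section~2
with two polynomials $f(\lambda)$ and $g(\lambda)$. Let $\Gamma$ be a cycle
whose paths carry quadratic combinations $w$ of solutions of the scalar Lax
pair. Then
\begin{equation}
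 v_\Gamma(x)=\int_\Gamma
 \left(\frac{u_x}{f(\lambda)}-\frac{g(u)}{g(\lambda)(\lambda-u)}\right)
 w(\lambda,x)\,d\lambda
 \label{mainv}
\end{equation}
solves the linearized equation, \emph{every} solution has this form, and
\begin{equation}
 W[v_\Gamma,v_{\wt\Gamma}]=4\pi i\,f(u)\;\Gamma\circ\wt\Gamma .
 \label{mainW}
\end{equation}
The intersection number $\Gamma\circ\wt\Gamma$ is a finite sum over the
crossings of the contours. No genericity assumption is made on the background
solution. Propositions~\ref{pSol}--\ref{pW} prove these statements for
systems with any number of degrees of freedom.

For the two $P_{IV}$ solutions of \cite{K26} we obtain
\begin{equation}
 W[y_A,y_B]=\frac{\pi i}{2}\,e^{4\pi i\theta_\infty}\,(s_1s_2-s_3s_4).
 \label{mainAB}
\end{equation}
For all $\theta_0,\theta_\infty$, the right-hand side is a nonzero holomorphic
function of the initial data (Proposition~\ref{pGen}). This removes the
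condition in \cite{K26} and identifies the exceptional set.
Proposition~\ref{pPairs} gives an explicit fundamental pair of the form
(\ref{QIV}) along every solution of (\ref{P4}), and determines exactly when
rapid-decay cycles are insufficient.

\paragraph{Organization of the paper.}
Sections~2 and~3 set up the Hamiltonian systems and their Lax pairs.
Section~4 defines the cycles. Section~5 proves the integral representation,
its completeness, and the Wronskian formula. Section~6 treats $P_{IV}$
explicitly. Section~7 relates the integrals to variations of the Stokes
multipliers and proves generic independence.

\section{Hamiltonian form and linearization}

A prime denotes differentiation in the spectral variable $\lambda$.
Derivatives in $x$ are written as subscripts. The two Wronskians are
\[
 W[v,\wt v]=v\wt v_x-v_x\wt v,\qquad [\psi,\chi]=\psi\chi'-\psi'\chi .
\]
Consider the system $u_x=H_\nu$, $\nu_x=-H_u$ with
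\begin{equation}
 H=f(u)\Bigl(\nu-\frac{\ell(u)}2\Bigr)^2-\cU(u),\qquad \ell=\frac{g'}g .
 \label{H}
\end{equation}
The functions $f,g,\cU$ are listed below, together with a set $\Sigma$ of
singular points $a$ and their multiplicities $m_a$.
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|c|c|c}
 &f&g&\cU&\Sigma&m_a\\ \hline
 \mathrm{I}&\frac12&1&2\lambda^3+x\lambda&\infty&4\\
 \mathrm{II}&\frac12&1&\frac12\lambda^4+\frac12x\lambda^2+\alpha\lambda
   &\infty&4\\
 \mathrm{III}&\frac{\lambda^2}x&\lambda&
   \frac{2\alpha\lambda+\gamma\lambda^2}{16x}-\frac\beta{8\lambda}
   -\frac{\delta x}{16\lambda^2}&0,\infty&2,2\\
 \mathrm{IV}&\lambda&\lambda&
   \lambda(\lambda+x)^2-\alpha\lambda-\frac\beta{8\lambda}&0,\infty&1,3\\
 \mathrm{V}&\frac{\lambda(\lambda-1)^2}x&\lambda^2-\lambda&
   \cU_V&0,1,\infty&1,2,1\\
 \mathrm{VI}&\frac{\lambda(\lambda-1)(\lambda-x)}{x(x-1)}&\lambda^2-\lambda&
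   \cU_{VI}&0,1,x,\infty&1,1,1,1
\end{array}
\]
Here
\[
\begin{aligned}
 \cU_V&=\frac{\alpha\lambda-\beta/\lambda}{2x}-\frac\gamma{2(\lambda-1)}
        -\frac{\delta x\lambda}{2(\lambda-1)^2},\\
 \cU_{VI}&=\frac1{2x(x-1)}\left(\alpha\lambda-\frac{\beta x}\lambda
   -\frac{\gamma(x-1)}{\lambda-1}-\frac{\delta x(x-1)}{\lambda-x}\right).
\end{aligned}
\]
Elimination of $\nu$ gives
\[
 u_{xx}=\frac{f'(u)}{2f(u)}u_x^2+\frac{(\partial_xf)(u)}{f(u)}u_x
        +2f(u)\,\cU'(u).
\]
These are the six Painlev\'e equations with their standard parameters.
Row~III is Okamoto's equivalent form $P_{III'}$, and row~IV is (\ref{P4}) for
$q=2u$. In row~III we assume $(\alpha,\gamma)\ne(0,0)$ and
$(\beta,\delta)\ne(0,0)$, and in row~V we assume $(\gamma,\delta)\ne(0,0)$.
The omitted equations are the classical cases solvable by quadratures.
From now on $\delta$ denotes a variation and $\gamma$ a path.

We work on a simply connected $x$-domain which avoids the fixed singularities
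of the equation and on which $u(x)\notin\Sigma$.

More generally, consider a Hamiltonian system in the variables
$X=(u_j,\nu_j)_{j=1}^N$. Its linearization is a linear system for
$\eta=(\delta u_j,\delta\nu_j)_{j=1}^N$ that preserves the form
\[
 \omega(\eta,\wt\eta)
 =\sum_{j=1}^N(\delta u_j\,\delta\wt\nu_j-\delta\nu_j\,\delta\wt u_j).
\]
For (\ref{H}), the function $v=\delta u$ solves the linearized Painlev\'e
equation, and $v_x=H_{u\nu}v+2f(u)\delta\nu$. Therefore
\begin{equation}
 W[v,\wt v]=2f(u)\,\omega(\eta,\wt\eta).
 \label{Womega}
\end{equation}

\section{The Lax pair}

We use the scalar pair
\begin{equation}
 \psi''=V\psi,\qquad \psi_x=B\psi'-\tfrac12B'\psi .
 \label{Lax}
\end{equation}
Its compatibility condition is
\begin{equation}
 \frac{dV}{dx}=\cL B,\qquad \cL\xi:=-\tfrac12\xi'''+2V\xi'+V'\xi .
 \label{compat}
\end{equation}
The three-dimensional kernel of $\cL$ is spanned by products of solutions of
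$\psi''=V\psi$. Put
\[
 \langle\xi,w\rangle=-\tfrac12(\xi''w-\xi'w'+\xi w'')+2V\xi w .
\]
At a regular point this is a nondegenerate symmetric form on $2$-jets.
For arbitrary $\xi,w$ and for solutions $\psi,\chi$, differentiation gives
\begin{equation}
 \langle\xi,w\rangle'=w\,\cL\xi+\xi\,\cL w,\qquad
 \langle\psi^2,\chi^2\rangle=-[\psi,\chi]^2 .
 \label{Lagr}
\end{equation}
These formulas are covariant under M\"obius transformations if $V$ and
$\cL\xi$ are treated as quadratic differentials and $\xi,w,\psi^2,B$ as
vector fields. Near a point $a$ we use the coordinate $\zeta=\lambda-a$, or
$\zeta=1/\lambda$ if $a=\infty$. Local statements in $\zeta$ at infinity
refer to the transformed quantities.

Let $\Sigma\ni\infty$ be a finite set with multiplicities $m_a\ge1$ such that
$\sum m_a=N+3$. Its finite points may depend on $x$. Let $u_1,\dots,u_N$ be
distinct points outside $\Sigma$. We call a Hamiltonian system
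\emph{isomonodromic} if (\ref{compat}) holds along its solutions, where $V$
and $B$ are rational in $\lambda$, holomorphic in $(X,x)$, and satisfy the
following conditions.
\begin{enumerate}
\item[(L1)] At $a\in\Sigma$, $V=V_a(\zeta,x)+O(\zeta^{-m_a})$ with $V_a$
independent of $X$. If $m_a=1$ (a Fuchsian point), then
$V_a=(\vartheta_a^2-1)/(4\zeta^2)$ with a constant $\vartheta_a$, chosen so
that $\operatorname{Re}\vartheta_a\ge0$. If $m_a\ge2$ (an irregular point),
then $V_a$ has a pole of exact order $n_a\in\{2m_a-1,2m_a\}$.
\item[(L2)] The only other poles of $V$ are the $u_j$, where
\[
 V=\frac3{4\zeta^2}-\frac{\nu_j}\zeta+\nu_j^2+\kappa_j\zeta+O(\zeta^2)
\]
with some $\kappa_j=\kappa_j(X,x)$.
\item[(L3)] The vector field $B$ has at most simple poles at the $u_j$ and no
other poles. It vanishes at $\infty$, and $B(a)=-a_x$ at finite $a\in\Sigma$.
\end{enumerate}
The expansion in (L2) is equivalent to the existence of a power series
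solution $\zeta^{-1/2}(1+\nu_j\zeta+\cdots)$. A second solution is
$\zeta^{3/2}(1+\cdots)$. Hence every solution of $\cL w=0$ is meromorphic at
$u_j$, with at most a simple pole. Each flow of the Garnier system is
isomonodromic in this sense, with all $m_a=1$ \cite{Okamoto}.

At a Fuchsian point with $\vartheta=\vartheta_a$, and at $u_j$ with
$\vartheta=2$,
\begin{equation}
 \cL\zeta^k=-\tfrac12(k-1)\bigl((k-1)^2-\vartheta^2\bigr)\zeta^{k-3}
            +O(\zeta^{k-2}).
 \label{indicial}
\end{equation}
At an irregular point, the leading term of $\cL\zeta^k$ is a multiple of
$(2k-n_a)\zeta^{k-n_a-1}$. Thus, at every $a\in\Sigma$,
\begin{equation}
 \cL(\zeta^{m_a}F)=O(\zeta^{-m_a})
 \quad\text{if $F$ and its first three derivatives are bounded.}
 \label{order}
\end{equation}

For a tangent vector $\eta$, let
$\phi_\eta=\sum_j(V_{u_j}\delta u_j+V_{\nu_j}\delta\nu_j)$ be the variation
of $V$. It has poles of order at most $m_a$ on $\Sigma$, and at $u_j$
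\begin{equation}
 \phi_\eta=\frac{3\,\delta u_j}{2\zeta^3}-\frac{\nu_j\delta u_j}{\zeta^2}
 -\frac{\delta\nu_j}\zeta+2\nu_j\delta\nu_j-\kappa_j\delta u_j+O(\zeta).
 \label{phi}
\end{equation}

\begin{lemma}[Variations of the potential]\label{lTan}
\textup{(i)} Suppose that a rational quadratic differential has poles of
order at most $m_a$ on $\Sigma$, the expansions \textup{(\ref{phi})}, and no
other poles. Then it equals $\phi_\eta$.

\textup{(ii)} If $\xi=\sum_{k\ge-1}\xi_k\zeta^k$ near $u_j$, then $\cL\xi$
has an expansion \textup{(\ref{phi})} with
\begin{equation}
 \delta\wt u_j=2\nu_j\xi_{-1}-\xi_0,\qquad
 \delta\wt\nu_j=\kappa_j\xi_{-1}+\nu_j\xi_1-\tfrac32\xi_2 .
 \label{jet}
\end{equation}
Moreover, for every $\eta$,
\begin{equation}
 \Res_{u_j}\phi_\eta\xi\,d\lambda
 =\delta\wt u_j\,\delta\nu_j-\delta\wt\nu_j\,\delta u_j .
 \label{res}
\end{equation}

\textup{(iii)} Every solution of $\cL\xi=\phi_\eta$ is meromorphic at $u_j$,
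with at most a simple pole.
\end{lemma}

\begin{proof}
(i) The difference has at most $N+3$ poles and at least $N$ zeros. A nonzero
quadratic differential on the sphere has four more poles than zeros.

(ii) Omit the index $j$. Up to $O(\zeta)$, condition (L2) gives
\[
\begin{aligned}
 \cL\zeta^{-1}&=3\nu\zeta^{-3}-2\nu^2\zeta^{-2}-\kappa\zeta^{-1},&
 \cL1&=-\tfrac32\zeta^{-3}+\nu\zeta^{-2}+\kappa,\\
 \cL\zeta&=-\nu\zeta^{-1}+2\nu^2,&
 \cL\zeta^2&=\tfrac32\zeta^{-1}-3\nu,
\end{aligned}
\]
and $\cL\zeta^k=O(\zeta)$ for $k\ge3$. This proves (\ref{jet}). Multiplying
(\ref{phi}) by $\xi$ gives (\ref{res}).

(iii) By (ii), subtracting a quadratic polynomial from $\xi$ makes the
right-hand side $O(\zeta)$. The coefficient in (\ref{indicial}) is nonzero
for $k\ge4$, so the Frobenius method gives a holomorphic particular solution.
The homogeneous solutions have at most simple poles.
\end{proof}

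The next proposition is a uniform way of writing the classical scalar pairs
\cite{Okamoto}. We include the proof to fix the normalizations.

\begin{proposition}
The six systems \textup{(\ref{H})} are isomonodromic, with
\begin{equation}
\begin{aligned}
 V&=\frac{\cU(\lambda)+H}{f(\lambda)}-\frac{\ell(\lambda)^2}4
   -\frac{\nu g(u)}{g(\lambda)(\lambda-u)}+\frac3{4(\lambda-u)^2},\\
 B&=\frac{f(u)g(\lambda)}{g(u)(\lambda-u)} .
\end{aligned}
 \label{VB}
\end{equation}
\end{proposition}

\begin{proof}
Conditions (L1)--(L3) are read off from the table. Put
$\phi=\cL B-\partial_xV$, with $\partial_x$ taken at fixed $X$. We first check
that $\phi=O(\zeta^{-m_a})$ on $\Sigma$. By (\ref{order}), terms of $B$ of
order at least $m_a$ can be dropped. The remaining terms, and their images
under $\cL$ up to admissible errors, are as follows.
\begin{itemize}
\item At $\infty$ in rows I and II, $1/(2\lambda)$ gives $2\lambda$ and
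$\lambda^2$, respectively.
\item At $\infty$ in row IV, $1$ gives $2(\lambda+x)$.
\item At $0$ in row III and at $1$ in row V, $-\zeta/x$ gives
$-(2V+\zeta V')/x$.
\item At $x$ in row VI, $-1$ gives $-V'$.
\end{itemize}
In each case the image agrees with $\partial_xV$ to the required order.
At the other points of $\Sigma$ no term of $B$ remains, and
$\partial_xV=O(\zeta^{-m_a})$.

At $\lambda=u$ we have $\partial_xV=O(\zeta)$ and
$B=f(u)(\zeta^{-1}+\ell(u)+r\zeta)$, where $r=g''/(2g(u))$.
By Lemma~\ref{lTan}, $\phi=\phi_\eta$ with
\[
 \delta u=f(u)(2\nu-\ell(u))=H_\nu,\qquad \delta\nu=f(u)(\kappa+\nu r).
\]
The constant term of $V_u$ at $\lambda=u$ is $-\kappa$ by (\ref{phi}), and is
$H_u/f(u)+\nu r$ by (\ref{VB}). Hence $\delta\nu=-H_u$, and
$\cL B=\partial_xV+\phi_\eta=dV/dx$.
\end{proof}

\section{Recessive solutions and cycles}

At a Fuchsian point, the \emph{recessive} solution is the Frobenius solution
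$\psi_a=\zeta^{(1+\vartheta)/2}(1+O(\zeta))$. It exists in the resonant case
as well, because $\operatorname{Re}\vartheta\ge0$. Substitution gives
\begin{equation}
 \langle\zeta^k,\psi_a^2\rangle
 =-\tfrac12(k-1)(k-1-\vartheta)\zeta^{k-1+\vartheta}+O(\zeta^{k+\vartheta}).
 \label{Fbr}
\end{equation}
In particular, $\langle\xi,\psi_a^2\rangle\to0$ along any ray if $\xi$ is
holomorphic and vanishes at $a$.

At an irregular point, let $\Theta$ be the sum of the negative powers and the
logarithmic term in $\int\sqrt V\,d\zeta$. It is independent of $X$, since by
(L1) a change of $X$ alters $\sqrt V$ by $O(\zeta^{-1/2})$. The leading term
of $\Theta$ is real in the directions $\varphi_k=\varphi_0+2\pi k/(n_a-2)$,
$k\in\mathbb Z$; let it be positive for even $k$. We use the following
classical result \cite{Olver,Sibuya}. For each $k$ there is a unique solution
such that
\begin{equation}
 \psi_k=\zeta^{n_a/4}e^{-(-1)^k\Theta}(1+o(1)),\qquad \zeta\to0,
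 \label{LG}
\end{equation}
uniformly on closed subsectors of $|\arg\zeta-\varphi_k|<3\pi/(n_a-2)$. This
solution is holomorphic in $(X,x)$, and (\ref{LG}) is locally uniform in
these parameters. We call $\psi_k$ \emph{recessive} in the decay sector
$|\arg\zeta-\varphi_k|<\pi/(n_a-2)$.

By Cauchy's estimate in $X$, the variation of $\psi_k$ along $\eta$ satisfies
$\delta\psi_k=O(\psi_k)$ wherever (\ref{LG}) holds. For any holomorphic family
of solutions,
\begin{equation}
 [\psi,\delta\chi]'=\phi_\eta\psi\chi ,
 \label{var}
\end{equation}
and $[\psi_k,\delta\psi_k]\to0$ in the decay sector of $\psi_k$.

Let $Y$ be the sphere with $\Sigma$ and the $u_j$ removed. A \emph{chain} is a
finite sum $\Gamma=\sum(\gamma_k,w_k)$, where $\gamma_k$ is an oriented
piecewise analytic path in $Y$ and $w_k$ is a solution of $\cL w=0$ continued
along it. A path may have a \emph{tail} that tends to $a\in\Sigma$ along a
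ray, provided that $w_k$ is a multiple of the square of the solution
recessive on that ray. The endpoints in $Y$ are called vertices. A chain is a
\emph{cycle} if, at every vertex, the sum of the incoming germs $w_k$ equals
the sum of the outgoing ones. A cycle with no tails at Fuchsian points is a
\emph{rapid-decay} cycle.

The integral
$\int_\Gamma\phi_\eta w\,d\lambda=\sum\int_{\gamma_k}\phi_\eta w_k\,d\lambda$
converges, since the integrand is bounded in $\zeta$ on each tail. It is
unchanged when a cycle is deformed. By (\ref{res}) with $\xi=w$, the residue
at $u_j$ vanishes, so paths may also be moved across $u_j$. Define the
\emph{period vector} $\eta_\Gamma$ by
\[
 \delta u_j=\int_\Gamma V_{\nu_j}w\,d\lambda,\qquad
 \delta\nu_j=-\int_\Gamma V_{u_j}w\,d\lambda .
\]
Equivalently,
\begin{equation}
 \omega(\eta_\Gamma,\eta)=\int_\Gamma\phi_\eta w\,d\lambda
 \qquad\text{for all }\eta .
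 \label{period}
\end{equation}
For the potential (\ref{VB}), the component $\delta u$ of $\eta_\Gamma$ is the
integral (\ref{mainv}).

A cycle given at one value of $x$ is transported by the second equation in
(\ref{Lax}), that is, by $w_x=Bw'-B'w$. This preserves the linear relations at
the vertices. It also preserves recessiveness. Indeed, if $\psi$ is one of the
normalized recessive solutions, then $\psi_x-B\psi'+\frac12B'\psi$ is again a
solution, by (\ref{compat}). At an irregular point it is exponentially small.
At a Fuchsian point it is $\zeta^{(1+\vartheta)/2}$ times a holomorphic
function, by (L3). In both cases it equals $c(x)\psi$, so a scalar multiple of
$\psi$ satisfies both equations (\ref{Lax}).

Finally, deform two cycles so that they have finitely many crossings, all
transversal and none at a vertex. Their \emph{intersection number} is
\begin{equation}
 \Gamma\circ\wt\Gamma=\sum_P\epsilon_P\langle w,\wt w\rangle(P).
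 \label{inter}
\end{equation}
The sum runs over all crossings $P$ of a path of $\Gamma$ with a path of
$\wt\Gamma$. The sign $\epsilon_P$ is $+1$ if the second path passes from the
right of the first to its left, and $-1$ otherwise.

\section{The squared-eigenfunction identity}

In this section $X(x)$ is an arbitrary solution of an isomonodromic system.

\begin{proposition}[Integral solutions]\label{pSol}
For every cycle $\Gamma$, the vector $\eta_\Gamma(x)$ solves the linearized
system.
\end{proposition}

\begin{proof}
Let $\eta(x)$ be any solution of the linearized system, and let
$\phi=\phi_\eta$ and $\delta B$ be the corresponding variations. Varying
(\ref{compat}) gives $\phi_x=\cL\,\delta B+2\phi B'+\phi'B$. Together with
$w_x=Bw'-B'w$ and (\ref{Lagr}), this yields the identity
\[
 (\phi w)_x=\bigl(\langle\delta B,w\rangle+B\phi w\bigr)' .
\]
Cut the tails at points fixed in the coordinate $\zeta$. The $x$-derivative of
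the truncated integral of $\phi w$ is a sum of boundary terms. Those at the
vertices cancel. The term at a cut point is
$\pm(\langle\delta B,w\rangle+(B+a_x)\phi w)$, with $a_x=0$ for $a=\infty$.
At an irregular point it is exponentially small. At a Fuchsian point, both
$\delta B$ and $B+a_x$ vanish by (L3), so the term is
$O(\zeta^{1+\vartheta})$ by (\ref{Fbr}).

These estimates are locally uniform in $x$. Hence $\omega(\eta_\Gamma,\eta)$
is constant for every solution $\eta$. Since $\omega$ is nondegenerate and is
preserved by the linearized system, $\eta_\Gamma$ is a solution.
\end{proof}

\subsection*{Completeness of the integral solutions}

Fix $\lambda_*\in Y$ and loops that generate $\pi_1(Y,\lambda_*)$. Also fix
one path to $\lambda_*$ from each Fuchsian point and from each of the $n_a-2$
decay sectors at each irregular point. The chains on these paths form a
finite-dimensional space $\mathcal C$. Let $\mathcal S$ be the space of germs
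at $\lambda_*$ of solutions of $\cL w=0$. Define
$\partial:\mathcal C\to\mathcal S$ as the sum of the incoming germs minus the
sum of the outgoing ones. The cycles in $\mathcal C$ are thus given by the
three linear equations $\partial\Gamma=0$.

\begin{proposition}[Completeness]\label{pComp}
Every solution of the linearized system equals $\eta_\Gamma$ for a cycle
$\Gamma\in\mathcal C$. The path from a Fuchsian point $a$ can be omitted
unless $\vartheta_a$ is a positive integer.
\end{proposition}

\begin{proof}
Fix $x$, and suppose that $\phi=\phi_\eta$ has zero integral over every cycle
in $\mathcal C$. By (\ref{period}), it suffices to prove that $\eta=0$.

The functional $C\mapsto\int_C\phi w\,d\lambda$ vanishes on $\ker\partial$, so
it factors through $\partial$. Since the bracket is nondegenerate on $2$-jets,
we can choose initial data for a solution of $\cL\xi=\phi$ such that
\begin{equation}
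 \int_C\phi w\,d\lambda=\langle\xi,\partial C\rangle(\lambda_*),
 \qquad C\in\mathcal C .
 \label{prim}
\end{equation}
Let a hat denote continuation along one of the loops. By (\ref{Lagr}), the
integral of $\phi w$ over this loop is
$\langle\hat\xi,\hat w\rangle-\langle\xi,w\rangle$. By (\ref{prim}), it is
$\langle\xi,\hat w-w\rangle$. As $w$ is arbitrary, $\hat\xi=\xi$. Thus $\xi$
is single-valued on $Y$. The same comparison for a path with a tail gives
\begin{equation}
 \langle\xi,\psi^2\rangle\to0
 \quad\text{along the tail, for the recessive solution $\psi$.}
 \label{lim}
\end{equation}
We claim that $\xi$ vanishes to order at least $m_a$ at every $a\in\Sigma$.

Let $a$ be Fuchsian. The equation $\cL\xi=\phi$ has a regular singularity and
a meromorphic right-hand side. Its single-valued solution $\xi$ is therefore
meromorphic. Suppose that the leading term is $c\zeta^k$ with $c\ne0$ and
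$k\le0$. Since $\phi=O(\zeta^{-1})$, formula (\ref{indicial}) forces
$\vartheta_a=1-k$, a positive integer. Then (\ref{Fbr}) gives
$\langle\xi,\psi_a^2\rangle\to-c\vartheta_a^2\ne0$, contrary to (\ref{lim}).
This is the only use of the path from $a$.

Let $a$ be irregular. Put $\psi=\psi_k$, $\chi=\psi_{k+1}$, and
$\Delta=[\psi,\chi]\ne0$. Equations (\ref{Lagr}), (\ref{var}), and
(\ref{lim}) give
\[
\begin{gathered}
 \langle\xi,\psi^2\rangle=[\psi,\delta\psi],\qquad
 \langle\xi,\chi^2\rangle=[\chi,\delta\chi],\\
 2\langle\xi,\psi\chi\rangle=[\psi,\delta\chi]+[\chi,\delta\psi]+c
\end{gathered}
\]
with a constant $c$. The function
$\mu\mapsto(\psi(\lambda)\chi(\mu)-\chi(\lambda)\psi(\mu))^2$ has the $2$-jet
$(0,0,2\Delta^2)$ at $\mu=\lambda$. Its bracket with $\xi$ there is
$-\Delta^2\xi$. Consequently,
\[
\begin{aligned}
 \Delta^2\xi&=2\psi\chi\langle\xi,\psi\chi\rangle
   -\psi^2\langle\xi,\chi^2\rangle-\chi^2\langle\xi,\psi^2\rangle\\
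 &=\Delta(\psi\,\delta\chi-\chi\,\delta\psi)+c\,\psi\chi .
\end{aligned}
\]
For $\varphi_k\le\arg\zeta\le\varphi_{k+1}$, the exponential factors in
(\ref{LG}) cancel in each product. Hence $\xi=O(\zeta^{n_a/2})$ there.
These sectors cover a punctured disk and $\xi$ is single-valued, so $\xi$ has
a zero of order at least $\lceil n_a/2\rceil=m_a$. The claim is proved.

By Lemma~\ref{lTan}(iii), $\xi$ is now a rational vector field with at most
$N$ poles and at least $N+3$ zeros. A nonzero vector field on the sphere has
exactly two more zeros than poles. Hence $\xi=0$ and $\phi=0$, and $\eta=0$
by (\ref{phi}).
\end{proof}

\subsection*{The Wronskian of two integral solutions}

\begin{proposition}[Bilinear relation]\label{pW}
For any two cycles,
\[
 \omega(\eta_\Gamma,\eta_{\wt\Gamma})=2\pi i\;\Gamma\circ\wt\Gamma .
\]
\end{proposition}

\begin{proof}
Off the support of $\Gamma$, define
\[
 \xi(\lambda)=e(\lambda)\int_\Gamma\frac{w(\mu)\,d\mu}{e(\mu)(\mu-\lambda)},
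 \qquad
 e(\lambda)=\frac{\prod_{a\ne\infty}(\lambda-a)^{m_a}}{\prod_j(\lambda-u_j)} .
\]
In the coordinate $\zeta=1/\lambda$ this formula keeps its form, with $e$
replaced by $\zeta^3e(1/\zeta)$, which has a zero of order $m_\infty$.
Infinity can therefore be treated like the other points of $\Sigma$.
We first show that $\cL\xi=\phi_{\eta_\Gamma}$.

\emph{Points of $Y$.} In a small disk, an arc of $\gamma_k$ contributes to
$\xi$ a holomorphic function plus $w_k(\lambda)\int d\mu/(\mu-\lambda)$.
At a vertex the logarithmic singularities cancel, because $\Gamma$ is a cycle.
Thus $\xi$ is locally the sum of one holomorphic function and a piecewise
constant combination of the $w_k$. It follows that $\cL\xi$ extends
holomorphically to $Y$. When $\gamma_k$ is crossed from right to left, $\xi$
increases by $2\pi i\,w_k$.

\emph{Points of $\Sigma$.} The part of $\Gamma$ away from $a$ contributes
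$\zeta^{m_a}$ times a holomorphic function. It remains to consider a tail
at $a$. If $a$ is irregular, $w/e$ is exponentially small in a sector about
the tail. By rotating the tail in this sector, we can keep
$|s-\zeta|\ge c|s|$ for the integration variable $s$. The Cauchy integral and
all its derivatives are therefore bounded as $\zeta\to0$.

If $a$ is Fuchsian, $w/e$ is $\zeta^\vartheta$ times a holomorphic function,
and the Cauchy integral grows at most logarithmically. Subtract the multiple
of $w/e$, or of $(w/e)\log\zeta$ when $\vartheta\in\mathbb Z$, that has the
same jump across the tail. The difference has a removable singularity.
Thus the tail contributes $\zeta$ times a holomorphic function, plus a
multiple of $w$ or of $w\log\zeta$. We have $\cL w=0$ and
$\langle w,w\rangle=0$. For $w=\psi_a^2$ and $\vartheta=0,1,2,\dots$,
\[
\begin{aligned}
 \cL(w\log\zeta)&=-\vartheta^2\zeta^{\vartheta-2}+O(\zeta^{\vartheta-1})
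                 =O(\zeta^{-1}),\\
 \langle w\log\zeta,w\rangle&=-\tfrac12w\,(w/\zeta)'\to0 .
\end{aligned}
\]
Combining these facts with (\ref{order}) and (\ref{Fbr}), we obtain at every
$a\in\Sigma$
\begin{equation}
 \cL\xi=O(\zeta^{-m_a}),\qquad
 \langle\xi,\wt w\rangle\to0\ \text{ along the tails of }\wt\Gamma .
 \label{ends}
\end{equation}

\emph{Identification of $\cL\xi$.} The poles of $\xi$ at the $u_j$ are at most
simple. By Lemma~\ref{lTan}, $\cL\xi=\phi_{\eta_0}$ for some $\eta_0$.
For any $\eta$, the rational function $\phi_\eta e$ has poles only at the
$u_j$ and is $O(1/\lambda)$ at infinity. Hence
\[
 \phi_\eta(\mu)e(\mu)=\sum_j\Res_{\lambda=u_j}
 \frac{\phi_\eta(\lambda)e(\lambda)}{\mu-\lambda}\,d\lambda .
\]
Multiply by $w(\mu)/e(\mu)$, integrate over $\Gamma$, and apply (\ref{res}):
\[
 \int_\Gamma\phi_\eta w\,d\mu=\sum_j\Res_{u_j}\phi_\eta\xi\,d\lambda
 =\omega(\eta_0,\eta).
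\]
Comparison with (\ref{period}) gives $\eta_0=\eta_\Gamma$.

\emph{Integration over $\wt\Gamma$.} By (\ref{period}) and (\ref{Lagr}),
\[
 \omega(\eta_{\wt\Gamma},\eta_\Gamma)
 =\int_{\wt\Gamma}\wt w\,\cL\xi\,d\lambda
 =\int_{\wt\Gamma}\langle\xi,\wt w\rangle'\,d\lambda .
\]
The boundary terms cancel at the vertices and vanish at the tails by
(\ref{ends}). At a crossing $P$, the primitive jumps by
$2\pi i\,\epsilon_P\langle w,\wt w\rangle$. The integral is minus the sum of
the jumps, that is, $-2\pi i\,\Gamma\circ\wt\Gamma$.
\end{proof}

Propositions~\ref{pSol}--\ref{pW} and formula (\ref{Womega}) prove the
statements about (\ref{mainv}) and (\ref{mainW}) made in the introduction.

\section{Monodromy data and fundamental pairs for
\texorpdfstring{$P_{IV}$}{PIV}}

Put $u=q/2$, $b=1-u/\lambda$, and $\varkappa=qh+2\theta_\infty$. In the gauge
of \cite{K26}, the Jimbo--Miwa pair is $z'=A_{IV}z$, $z_x=B_{IV}z$, where
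\[
 A_{IV}=\begin{pmatrix}A_{11}&b\\ A_{21}&-A_{11}\end{pmatrix},\qquad
 B_{IV}=\begin{pmatrix}\lambda+x+u&1\\-\varkappa&-\lambda-x-u\end{pmatrix},
\]
\[
 A_{11}=\lambda+x+\frac{uh}\lambda,\qquad
 A_{21}=-\varkappa+\frac{uh^2-\theta_0^2/u}{\lambda}.
\]
Set $\psi=z_1/\sqrt b$. For two columns, $[\psi,\wt\psi]=\det(z,\wt z)$.
Elimination of $z_2$ gives (\ref{Lax}) with $B=1/b$ and
\[
 V=A_{11}^2+bA_{21}+A_{11}'-A_{11}\frac{b'}b+\frac{3b'^2}{4b^2}-\frac{b''}{2b}.
\]
This potential is $(\lambda+x)^2-\alpha+O(\lambda^{-1})$ at infinity and
$(\theta_0^2-\frac14)\lambda^{-2}+O(\lambda^{-1})$ at zero. At $\lambda=u$
there is a solution $\zeta^{-1/2}(1+\nu\zeta+\cdots)$ with
$\nu=A_{11}(u)+1/(2u)=2p+1/q$. By the count of zeros and poles in
Lemma~\ref{lTan}(i), $V$ is the potential (\ref{VB}) of row~IV.

We have $z_1^2=b\psi^2$,
$z_1z_2=\frac12(\psi^2)'+(b'/(2b)-A_{11})\psi^2$, and
$(h-\lambda)b+A_{11}=2p$. Substitution into (\ref{QIV}) gives
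\[
 \sqrt q\,Q_{IV}
 =\frac12\left(\frac{u_x}\lambda-\frac u{\lambda(\lambda-u)}\right)\psi^2
  -\left(\frac{u\psi^2}{2\lambda}\right)' .
\]
The last term integrates to zero over a rapid-decay cycle. It also does so
over a cycle with tails at zero if $\operatorname{Re}\vartheta_0>0$, where
$\vartheta_0=\pm2\theta_0$. For such cycles $y_\Gamma=v_\Gamma/(2\sqrt q)$,
and (\ref{mainW}) becomes
\begin{equation}
 W[y_\Gamma,y_{\wt\Gamma}]=\frac{\pi i}2\;\Gamma\circ\wt\Gamma .
 \label{W4}
\end{equation}

\subsection*{Stokes multipliers and intersection numbers}

Fix $x_0$ and put $\Theta_{IV}=\lambda^2/2+x\lambda-\theta_\infty\log\lambda$.
On the universal cover of $\mathbb C\setminus\{0\}$, let $\mathbf z_n$ be the
joint solution that decays along $\arg\lambda=n\pi/2$. Normalize it at
$x=x_0$ by the leading term $e^{\Theta_{IV}}(1,0)^T$ for odd $n$ and
$e^{-\Theta_{IV}}(0,1)^T$ for even $n$. From now on $\psi_n$ denotes the
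corresponding scalar solution, and $\Delta_{jk}=[\psi_j,\psi_k]$.

The asymptotics give $\Delta_{n,n+1}=(-1)^{n+1}$ and
$\mathbf z_{n+4}(\lambda e^{2\pi i})=\rho_n\mathbf z_n(\lambda)$, where
$\rho_n=\exp((-1)^n2\pi i\theta_\infty)$. Hence there are constants
$\sigma_n$ such that
\begin{equation}
 \psi_{n-1}=\psi_{n+1}+\sigma_n\psi_n,\qquad
 \sigma_{n+4}=\rho_n^{-2}\sigma_n .
 \label{Stokes}
\end{equation}
The Stokes multipliers of \cite{K26} are $s_k=\sigma_{1-k}$, $k=1,\dots,4$.
Put
\[
 \tau_n=1+\sigma_n\sigma_{n+1}=\tau_{n+4},\qquad
 d_n=\sigma_{n-1}+\sigma_{n+1}+\sigma_{n-1}\sigma_n\sigma_{n+1}.
\]
The recurrence (\ref{Stokes}) gives
\begin{equation}
 \Delta_{n-1,n+1}=\pm\sigma_n,\qquad \Delta_{n-2,n+2}=\pm d_n,\qquad
 \tau_{n-1}\tau_n-1=\sigma_nd_n .
 \label{dn}
\end{equation}

Let $\gamma_j$ be a path on the cover from infinity in the direction $j\pi/2$
to a common vertex, carrying $\psi_j^2$. A finite sum $\sum c_j\gamma_j$ with
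$\sum c_j\psi_j^2=0$ is a rapid-decay cycle; we call it a \emph{star}.
The map $T\gamma_j=\rho_j^{-2}\gamma_{j+4}$ moves a star to the next sheet
without changing its projection.

\begin{lemma}[Intersection of stars]\label{lStar}
For stars $\Gamma=\sum c_j\gamma_j$ and $\wt\Gamma=\sum\wt c_k\gamma_k$, put
\[
 I(\Gamma,\wt\Gamma)=-\sum_{j<k}c_j\wt c_k\Delta_{jk}^2
 =\sum_{j>k}c_j\wt c_k\Delta_{jk}^2 .
\]
Then $\Gamma\circ\wt\Gamma=\sum_{l\in\mathbb Z}I(T^l\Gamma,\wt\Gamma)$, and
only finitely many terms are nonzero.
\end{lemma}

\begin{proof}
By (\ref{Lagr}), $\sum_jc_j\Delta_{jk}^2=0$ for every $k$. So the two
expressions for $I$ agree, $I$ is antisymmetric, and $I$ vanishes when all
indices of one star precede those of the other.

Let each path of $\Gamma$ come in radially to a large circle and follow it
counterclockwise to a vertex placed beyond all directions of $\Gamma$. Let
the paths of $\wt\Gamma$ come in radially to a smaller circle. On the cover,
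the $k$th path of $\wt\Gamma$ crosses the $j$th path of $\Gamma$ from right to
left when $k>j$ and the direction $k$ precedes the vertex. This crossing
contributes $-c_j\wt c_k\Delta_{jk}^2$. For a direction $k$ beyond the vertex,
these terms sum to zero over $j$ and may be added. Paths with $j=k$
contribute nothing, since $\Delta_{jj}=0$. Thus the crossings on the cover
give $I(\Gamma,\wt\Gamma)$. The crossings of the projections are those of
$\wt\Gamma$ with all translates of $\Gamma$.
\end{proof}

Squaring $\psi_{n-1}=\psi_{n+1}+\sigma_n\psi_n$ and
$\psi_{n+2}=\psi_n-\sigma_{n+1}\psi_{n+1}$ shows that
\begin{equation}
 \Gamma_n=\sigma_{n+1}\gamma_{n-1}
 -\tau_n(\sigma_n\gamma_n+\sigma_{n+1}\gamma_{n+1})+\sigma_n\gamma_{n+2}
 \label{Gn}
\end{equation}
is a star. By (\ref{Stokes}), $T\Gamma_n=\Gamma_{n+4}$. We write
$y_n=y_{\Gamma_n}$, so that $y_{n+4}=y_n$.

The cycles $\Gamma_A$ and $\Gamma_B$ of \cite{K26} use the directions
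$-1,0,1,2$ and $1,2,3,4$. Their coefficients are the alternating minors of the
four symmetric squares. For directions $i<j<k<l$, taken in this order, these
minors are
\[
 \Delta_{jk}\Delta_{jl}\Delta_{kl},\quad
 -\Delta_{ik}\Delta_{il}\Delta_{kl},\quad
 \Delta_{ij}\Delta_{il}\Delta_{jl},\quad
 -\Delta_{ij}\Delta_{ik}\Delta_{jk}.
\]
For the directions $n-1,\dots,n+2$, they equal $(-1)^{n+1}$ times the
coefficients in (\ref{Gn}). Hence $y_A=-y_0$ and $y_B=-y_2$.

\begin{proposition}[Exact Wronskians]\label{pExact}
Along every solution of \textup{(\ref{P4})},
\[
\begin{aligned}
 W[y_n,y_{n+1}]&=\frac{\pi i}2(1-\tau_n\tau_{n+1}),\\
 W[y_n,y_{n+2}]&=\frac{\pi i}2(\sigma_n\sigma_{n+3}-\sigma_{n-2}\sigma_{n+1}).
\end{aligned}
\]
In particular, \textup{(\ref{mainAB})} holds.
\end{proposition}

\begin{proof}
Use the sum over $j>k$ in Lemma~\ref{lStar}. For $I(\Gamma_n,\Gamma_{n+r})$
it is empty when $r\ge3$. For $r=2$, only $(j,k)=(n+2,n+1)$ occurs, and the
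sum is $\sigma_n\sigma_{n+3}$. For $r=1$, the pairs $(n+1,n)$, $(n+2,n)$, and
$(n+2,n+1)$ give
\[
 -\tau_n\sigma_{n+1}\sigma_{n+2}+\sigma_n\sigma_{n+1}^2\sigma_{n+2}
 -\tau_{n+1}\sigma_n\sigma_{n+1}=1-\tau_n\tau_{n+1}.
\]
For $r=1$ no translate contributes. For $r=2$ the only further term is
\[
 I(\Gamma_{n+4},\Gamma_{n+2})=-\sigma_{n+2}\sigma_{n+5}
 =-\sigma_{n-2}\sigma_{n+1}.
\]
Now apply (\ref{W4}). To obtain (\ref{mainAB}), take $n=0$ and use
$\sigma_0=s_1$, $\sigma_{-2}=s_3$, $\sigma_3=e^{4\pi i\theta_\infty}s_2$, and
$\sigma_1=e^{4\pi i\theta_\infty}s_4$.
\end{proof}

\subsection*{A fundamental pair along every solution}

If $\sigma_n=0$, then $\psi_{n-1}=\psi_{n+1}$ and
$\psi_{n-2}=\psi_n+\sigma_{n-1}\psi_{n+1}$. This gives two more stars:
\[
\begin{aligned}
 E_n&=\gamma_{n-1}-\gamma_{n+1},\\
 G_n&=\sigma_{n+1}\gamma_{n-2}+\sigma_{n-1}\gamma_{n+2}
 -(\sigma_{n-1}+\sigma_{n+1})(\gamma_n+\sigma_{n-1}\sigma_{n+1}\gamma_{n+1}).
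\end{aligned}
\]

Next suppose that the monodromy $M_0$ about the origin is scalar and that
$\sigma_n\ne0$ for some $n$. Then $\vartheta_0$ is an integer. It is positive,
because equal exponents produce a logarithm. Let $\psi_*$ be recessive at
zero, and choose $\chi$ with $[\psi_*,\chi]=1$. Let $C$ be a small
counterclockwise circle about zero carrying the single-valued function
$\chi^2$. The solutions $\psi_{n-1},\psi_n,\psi_{n+1}$ are pairwise
independent, so $\psi_*^2=\sum_{j=n-1}^{n+1}c_j\psi_j^2$ with unique $c_j$.
Put
\[
 L=\gamma_*-\sum_{j=n-1}^{n+1}c_j\gamma_j ,
\]
where $\gamma_*$ runs from zero to the vertex and carries $\psi_*^2$.

\begin{proposition}[Fundamental pairs]\label{pPairs}
For all $\theta_0,\theta_\infty$ and every solution of \textup{(\ref{P4})},
one of the following conditions holds for some $n$. The integrals
\textup{(\ref{QIV})} over the listed cycles then form a fundamental pair for
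\textup{(\ref{LP4})}.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|c|c}
 &\text{condition}&\text{cycles}&\text{Wronskian}\\ \hline
 \mathrm{(a)}&\tau_n\tau_{n+1}\ne1&\Gamma_n,\ \Gamma_{n+1}&
   \frac{\pi i}2(1-\tau_n\tau_{n+1})\\
 \mathrm{(b)}&\sigma_n=0,\ \sigma_{n-1}+\sigma_{n+1}\ne0&E_n,\ G_n&
   \frac{\pi i}2(\sigma_{n-1}+\sigma_{n+1})\\
 \mathrm{(c)}&s_1=s_2=s_3=s_4=0&E_0,\ E_1&-\frac{\pi i}2\\
 \mathrm{(d)}&M_0\text{ is scalar},\ \sigma_n\ne0&C,\ L&\frac{\pi i}2
\end{array}
\]
In case \textup{(d)}, the period of every rapid-decay cycle is a multiple of
$y_C$. Thus rapid-decay cycles give all solutions of \textup{(\ref{LP4})} if
and only if \textup{(d)} holds for no $n$.
\end{proposition}

\begin{proof}
The Wronskian in (a) is given by Proposition~\ref{pExact}. If $\sigma_n=0$,
then $I(E_n,\sum\wt c_k\gamma_k)=-\wt c_n$, and $T^lE_n$ is a multiple of
$E_{n+4l}$. Lemma~\ref{lStar} therefore gives
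$E_n\circ G_n=\sigma_{n-1}+\sigma_{n+1}$ in case (b) and $E_0\circ E_1=-1$ in
case (c). In case (d), $L$ crosses $C$ once, from left to right, and
$\langle\chi^2,\psi_*^2\rangle=-1$. Hence $C\circ L=1$. The Wronskians follow
from (\ref{W4}).

Suppose that (a) and (b) fail for every $n$. Then every $d_n$ vanishes: by
(\ref{dn}) if $\sigma_n\ne0$, and by the definition of $d_n$ if $\sigma_n=0$.
Hence $\mathbf z_{n+4}$ is proportional to $\mathbf z_n$, so every
$\mathbf z_n$ is an eigenvector of $M_0$. If some $\sigma_n\ne0$, then $M_0$
has three pairwise independent eigenvectors and is scalar, which is case (d).
Otherwise (c) holds.

Finally, in case (d) a rapid-decay cycle $\Gamma$ is disjoint from a
sufficiently small circle $C$. Thus $W[y_C,y_\Gamma]=0$, while $y_C\ne0$.
\end{proof}

Case (d) does occur. Take $\theta_0=1/2$ and $\alpha\notin\mathbb Z$. Then
$V$ has at most a simple pole at zero, with residue
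$H+\nu=u(\nu^2-(u+x)^2+\alpha)$. For initial data on the conic
$\nu^2=(u+x)^2-\alpha$, the potential is regular at zero and $M_0$ is scalar.
Some $s_k$ is nonzero, since otherwise $M_0$ would have the distinct
eigenvalues $e^{\pm2\pi i\theta_\infty}$.

\paragraph{The first and second equations.}
The same stars serve for $P_I$ and $P_{II}$, which have five and six decay
sectors. Number the recessive solutions counterclockwise, normalize them by
$\Delta_{n,n+1}=(-1)^{n+1}$, and define $\sigma_n$ by the first relation in
(\ref{Stokes}). Each pair in (a)--(c) occupies at most five consecutive
directions, so no translates contribute and the intersection numbers are
unchanged. If all $d_n$ vanish, then $\psi_{n+4}$ is proportional to $\psi_n$.
This is impossible with five sectors, and with six sectors it forces all
$\sigma_n=0$. Hence one of (a)--(c) gives a fundamental pair (\ref{mainv})
along every solution of $P_I$ and $P_{II}$. The factor $\pi i/2$ in the table
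is replaced by $2\pi i$.

\section{Variation of the monodromy data}

We return to $P_{IV}$. At $x=x_0$, the $\sigma_n$ are holomorphic functions on
the connected phase space $\mathcal P=\{(q,p):q\ne0\}$. For a star with vertex
$\lambda_*$, formulas (\ref{var}) and (\ref{period}) give
\[
 \omega(\eta_\Gamma,\eta)=\sum_jc_j[\psi_j,\delta\psi_j](\lambda_*).
\]
For $\Gamma_n$ and $E_n$, express all $\psi_j$ through $\psi_n$ and
$\psi_{n+1}$. The terms containing $\delta\psi_n$ and $\delta\psi_{n+1}$
cancel, because $\sum c_j\psi_j\otimes\psi_j=0$. The remaining terms are
$(-1)^n\delta\sigma_n$ in $[\psi_{n-1},\delta\psi_{n-1}]$ and
$(-1)^n\delta\sigma_{n+1}$ in $[\psi_{n+2},\delta\psi_{n+2}]$. Therefore
\begin{equation}
 \omega(\eta_{\Gamma_n},\eta)=(-1)^n\delta\tau_n,\qquad
 \omega(\eta_{E_n},\eta)=(-1)^n\delta\sigma_n\quad\text{if }\sigma_n=0 .
 \label{grad}
\end{equation}

\begin{proposition}[Generic nondegeneracy]\label{pGen}
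For all $\theta_0,\theta_\infty,x_0$, the function $s_1s_2-s_3s_4$ is not
identically zero on $\mathcal P$. The solutions $y_A,y_B$ form a fundamental
pair precisely outside the proper analytic subset $s_1s_2=s_3s_4$.
\end{proposition}

\begin{proof}
We first show that cases (b)--(d) occupy a set of measure zero in
$\mathcal P$. In cases (b) and (c), some $\sigma_n$ vanishes and
$\eta_{E_n}\ne0$. By (\ref{grad}), the differential of $\sigma_n$ is nonzero
there. In case (d), extend $\chi$ to a holomorphic family of solutions, and
let $\hat\chi$ be its continuation along $C$. The function $[\chi,\hat\chi]$
vanishes wherever $M_0$ is scalar. At the given point $\hat\chi=\pm\chi$, so
(\ref{var}) gives
\[
 \delta[\chi,\hat\chi]
 =\pm\bigl([\hat\chi,\delta\hat\chi]-[\chi,\delta\chi]\bigr)
 =\pm\,\omega(\eta_C,\eta).
\]
This differential is nonzero, since $\eta_C\ne0$. Thus each of these sets
lies, near each of its points, in a smooth complex curve. By
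Proposition~\ref{pPairs}, case (a) holds almost everywhere.

Now $s_1s_2-s_3s_4=\tau_{-1}-\tau_1$. Suppose that this function vanishes
identically. Then $\tau_{-1}=\tau_1=\tau_3$, and (\ref{grad}) gives
$y_{-1}=y_1=y_3$. Hence $W[y_{-1},y_0]=-W[y_0,y_1]$ and
$W[y_1,y_2]=-W[y_2,y_3]$. By Proposition~\ref{pExact}, these equalities mean
$\tau_0\tau_1=\tau_1\tau_2=1$. So $\tau_n\tau_{n+1}=1$ on $\mathcal P$ for all
$n$, and (a) holds nowhere, a contradiction. The last assertion follows from
(\ref{mainAB}).
\end{proof}

A change of $x_0$ multiplies the even and odd $\psi_n$ by reciprocal
constants. It changes neither $\tau_n$ nor $\Gamma_n$. Since $\nu=2p+1/q$,
formula (\ref{grad}) therefore gives, at every $x$,
\[
 y_n=\frac{(-1)^n}{4\sqrt q}\,\frac{\partial\tau_n}{\partial p}(q,p,x).
\]
Thus the integrals of \cite{K26} are, up to this factor, components of the
Hamiltonian vector fields of $\tau_0$ and $\tau_2$. In this language,
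Proposition~\ref{pExact} corresponds to Poisson brackets of Flaschka--Newell
type \cite{FN,BT}.

If a term $\varepsilon F(q,q_x,x)$ is added to the right-hand side of
(\ref{P4}), then $p_x$ acquires the term $\varepsilon F/(4q)$. The monodromy
coordinates then obey the exact equations
\[
 \frac{d\tau_n}{dx}=(-1)^n\,\frac{\varepsilon F}{\sqrt q}
 \int_{\Gamma_n}Q_{IV}\,d\lambda ,
\]
where the integral is evaluated on the current values of $(q,p,x)$.

\section{Conclusion}

The integrals (\ref{mainv}) give the general solution of the linearized
Painlev\'e equations, and (\ref{mainW}) reduces their independence to a finite
algebraic computation. For $P_{IV}$, the conditional nondegeneracy statement
of \cite{K26} is replaced by the exact formula (\ref{mainAB}) and by an
explicit fundamental pair along every solution. Rapid-decay cycles fail only
when the monodromy at the origin is scalar and some Stokes multiplier is
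nonzero. One path ending at the origin then supplies the missing solution.

\end{document}
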